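# Singularities of Generalized Theta Divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semistable vector bundle $F$ on a curve defines a theta divisor on the moduli of bundles $E$ with $\chi(E\otimes F)=0$. Riemann's formula for the multiplicity fails once $F$ has rank greater than one. We replace it by a maximum over the filtrations of $F$. This maximum is a lower bound at every point. It is exact at $E^{\oplus m}$ for every $E$, as soon as $m$ reaches a constant depending only on the rank of $F$, and it is exact at $E$ itself whenever a complete flag attains it. We also determine the multiplicity at every point of the Pfaffian divisor on the moduli of orthogonal bundles.

## Introduction

Let $C$ be a smooth connected complex projective curve of genus $g\ge 2$, with canonical bundle $\omega$. The effective line bundles of degree $g-1$ form the theta divisor $\Theta$ of its Jacobian. By Riemann's singularity theorem, $\Theta$ has multiplicity $h^0(L)$ at $L$, and Kempf [Ke] showed that its tangent cone is defined by the determinant of the Petri map.

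The same construction applies to vector bundles. Fix a semistable bundle $F$ of rank $s$. On the moduli of bundles $E$ of rank $r$ with $\chi(E\otimes F)=0$ there is a determinantal section $\theta_F$, whose zero scheme is the generalized theta divisor
$$\Theta_F=\{E : h^0(E\otimes F)>0\}.$$
We write $\operatorname{mult}_E\Theta_F$ for the order of vanishing of $\theta_F$ on a semiuniversal deformation of $E$. This is the multiplicity on the moduli stack, and for stable $E$ it is also the multiplicity on the moduli space. It is infinite if $\theta_F$ vanishes identically.

One always has $\operatorname{mult}_E\Theta_F\ge h^0(E\otimes F)$. Laszlo [La] proved that equality holds when $s=1$, and found that it can fail when $s=2$. This leaves the problem of deciding when Riemann's formula holds, and of finding the multiplicity when it does not. The closest earlier result is the following.

**Theorem 1 (Casalaina-Martin and Teixidor [CT]).** *Let $E$ and $F$ be stable, and suppose that $\Theta_F$ is a divisor. For every subbundle $F'\subset F$,*
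$$\operatorname{mult}_E\Theta_F\ge h^0(E\otimes F')+h^1(E\otimes F/F').$$
*If $h^0(E\otimes F)\le 2$, then the multiplicity exceeds $h^0(E\otimes F)$ exactly when one of these lower bounds does.*

They also showed that the bound is attained when $r=1$ and $F$ is a general extension of two suitably general line bundles. Further results on the local structure of $\Theta_F$ are known under injectivity hypotheses on the Petri map [HHN], [Bu], and in those cases Riemann's formula holds.

To go further, we use filtrations of arbitrary length. For a filtration $F_\bullet$ by subbundles $0=F_0\subseteq F_1\subseteq\dots\subseteq F_n=F$, set
$$\nu(E,F_\bullet)=\sum_{i=1}^n\Big(h^0(E\otimes F_i/F_{i-1})+\chi(E\otimes F_{i-1})\Big),\qquad \nu(E,F)=\max_{F_\bullet}\nu(E,F_\bullet).$$
The filtration with $n=1$ gives Riemann's number, and those with $n=2$ give the bounds in Theorem 1. Set also
$$m(s)=1+\binom{\lfloor s/2\rfloor+1}{2},$$
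so that $m(1)=1$ and $m(2)=m(3)=2$. Our main result requires no generality of $C$, $E$ or $F$.

**Theorem 2.** *Let $F$ be semistable of rank $s$, and let $E$ be any vector bundle with $\chi(E\otimes F)=0$. Then $\operatorname{mult}_E\Theta_F\ge\nu(E,F)$, and*
$$\operatorname{mult}_{E^{\oplus m}}\Theta_F=\nu(E^{\oplus m},F)=m\,\nu(E,F)\qquad\text{for all } m\ge m(s).$$

For instance, if $F$ has slope $g-1$, the theorem gives the multiplicity of $\Theta_F$ at the trivial bundle of any rank $m\ge m(s)$. At the points $E^{\oplus m}$ we also obtain an equation for the tangent cone, and the criterion of Theorem 1 with no restriction on $h^0$.

Some condition on $m$ is necessary. For $m=1$ the formula can fail for reasons of parity when $s=2$, and $\theta_F$ can vanish identically when $s=4$ (see Section 6.3). We do not determine the excess over $\nu(E,F)$ at such points. There is, however, no excess when the maximum is attained by a complete flag.

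**Theorem 3.** *With $E$ and $F$ as above, let $F_\bullet$ be a filtration whose quotients $G_i=F_i/F_{i-1}$ are line bundles. The following are equivalent:*

*(a) $\operatorname{mult}_E\Theta_F=\nu(E,F_\bullet)$;*

*(b) $\nu(E,F_\bullet)=\nu(E,F)$;*

*(c) for $1\le i<s$, the coboundary map $H^0(E\otimes G_{i+1})\to H^1(E\otimes G_i)$ has rank at least $-\chi(E\otimes F_i)$.*

When $s=2$, this says that the bound in Theorem 1 for a line subbundle $F'$ is an equality whenever it is at least $h^0(E\otimes F)$.

The other natural theta divisors are Pfaffians. By an orthogonal bundle we mean a bundle $V$ with a nondegenerate symmetric form $V\otimes V\to\omega$. The parity of $h^0(V)$ is constant in families [Mu1]. On the even components of the moduli stack, the determinantal divisor is twice a divisor $\Xi$, called the Pfaffian divisor [LS, §7].

**Theorem 4.** *Let $V$ be an orthogonal bundle of rank at least three with $h^0(V)$ even. Then*
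$$\operatorname{mult}_V\Xi=\max\Big\{\tfrac12h^0(V),\ \max_{M}h^0(M)\Big\},$$
*where $M$ runs over the line subbundles of $V$.*

In rank two, Pfaffian divisors include the theta divisors of Prym varieties [Mu2]. For these, Smith and Varley [SV] found when the multiplicity exceeds $h^0/2$, and Casalaina-Martin [CM] proved the formula above. Theorem 4 extends their results to all higher ranks.

To prove Theorem 2, we attach to each filtration a candidate for the leading term of $\theta_F$. If its matrix has a large block of zeros, we construct a better filtration. This scheme of rescaling and improving is due, for matrices of polynomials, to Murota [Mur] and Hirai [Hi]. The geometric point here is that every improvement is realized by subbundles of $F$.

We then show that a matrix with no such block becomes invertible when $E$ is replaced by $E^{\oplus m}$. This step uses the regularity lemma of Ivanyos, Qiao and Subrahmanyam [IQS]. Blow-ups of matrices with coefficients of small rank are also studied by Iwamasa [Iw], and we claim no priority for this part of the linear algebra. Likewise, the mere nonvanishing of $\theta_F$ in large rank is known [Fa], [PR], [LB]; our result is its order of vanishing.

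Section 1 constructs the leading term, and Section 2 contains the linear algebra. Theorems 2, 3 and 4 are proved in Sections 3, 4 and 5. Section 6 gives consequences and examples.

## 1. Theta Divisors and Filtrations

Until Section 5, $F$ is semistable of rank $s$, $E$ has rank $r$, and $\chi(E\otimes F)=0$. We set $h=h^0(E\otimes F)$. By semistability, $\chi(E\otimes F')\le0$ for every subbundle $F'\subseteq F$.

### 1.1 Local equations

Let $\mathcal E$ be a semiuniversal deformation of $E$ over a smooth germ $(S,0)$, and let $\pi:C\times S\to S$ be the projection. We choose coordinates identifying $S$ with a neighborhood of $0$ in $H^1(\operatorname{End}E)$.

For a bundle $G$ and an effective divisor $D$ of large degree, the map of free modules
$$\gamma_G:\pi_*\big(\mathcal E\otimes G(D)\big)\longrightarrow\pi_*\big(\mathcal E\otimes G(D)|_D\big)$$
computes the cohomology of $\mathcal E\otimes G$. Its derivative at $0$ in a direction $v$ induces the cup product with $v$ from $H^0(E\otimes G)$ to $H^1(E\otimes G)$. Up to a unit, $\theta_F=\det\gamma_F$, and this construction commutes with base change. These facts are standard; see [CT, §1]. Sign conventions will play no role.

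### 1.2 The leading term attached to a filtration

Fix a filtration $F_\bullet$, with repetitions allowed, and write
$$G_i=F_i/F_{i-1},\qquad k_i=h^0(E\otimes G_i)+\chi(E\otimes F_{i-1}).$$

**Lemma 1.2.1.** *We have $k_i\le h$, and $k_i\le0$ if $G_i=0$. Consequently $h\le\nu(E,F)\le sh$.*

*Proof.* The cohomology sequence of $F_{i-1}\subseteq F$ gives
$$h^0(E\otimes G_i)\le h^0(E\otimes F/F_{i-1})\le h-\chi(E\otimes F_{i-1}).$$
The second assertion follows from semistability. Finally, at most $s$ of the $G_i$ are nonzero, and the trivial filtration gives the value $h$. ∎

Set
$$A_i=H^0(E\otimes G_i),\qquad B_i=H^0(\omega\otimes E^*\otimes G_i^*)=H^1(E\otimes G_i)^*.$$
The spaces $A=\bigoplus A_i$ and $B=\bigoplus B_i$ have the same dimension, which we call $N$. For $a_i\in A_i$ and $b_i\in B_i$, contraction over $G_i$ gives a section $a_ib_i$ of $\omega\otimes\operatorname{End}E$. Thus each $v\in H^1(\operatorname{End}E)$ defines a bilinear form on $A\times B$,
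$$\mu_v(a,b)=\sum_i\langle v,a_ib_i\rangle .$$
The extension $0\to G_i\to F_{i+1}/F_{i-1}\to G_{i+1}\to0$ has a coboundary map $\partial_i:A_{i+1}\to B_i^*$. These maps define one more form,
$$\partial(a,b)=\sum_i\langle\partial_ia_{i+1},b_i\rangle .$$

**Proposition 1.2.2.** *The function $\theta_F$ vanishes to order at least $\nu(E,F_\bullet)$ at $0$. Up to a nonzero constant, its homogeneous part of that degree is*
$$P(v)=\det(\mu_v+\partial).$$

*Proof.* For $D$ large, $\gamma_F$ is a filtered map with graded pieces $\gamma_{G_i}$. After splitting the filtrations, it is block upper triangular. In suitable bases its $i$-th diagonal block is $d_i\oplus I$, where $d_i$ maps $A_i\otimes\mathcal O_S$ to $B_i^*\otimes\mathcal O_S$ and $d_i(0)=0$.

Collect the summands belonging to the $d_i$ first, and those belonging to the identity blocks second. Then
$$\gamma_F=\begin{pmatrix}D_{11}&D_{12}\\D_{21}&D_{22}\end{pmatrix},$$
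where $D_{22}$ is unipotent and block upper triangular, and $D_{12}$, $D_{21}$ are strictly block upper triangular. Hence $\theta_F=\det d$ up to a unit, where
$$d=D_{11}-D_{12}D_{22}^{-1}D_{21}.$$
The correction term affects only the blocks $d_{ij}$ with $j\ge i+2$. Therefore $d$ is block upper triangular, $d_{ii}=d_i$, and $d_{i,i+1}(0)=\partial_i$.

Restrict $d$ to the line $t\mapsto tv$. Multiply the $j$-th block column by $t^j$ and the $i$-th block row by $t^{-i-1}$. The resulting matrix is regular at $t=0$, with value $\mu_v+\partial$. The determinant has been multiplied by $t^e$, where
$$e=\sum_i i\,\chi(E\otimes G_i)-N=-\sum_i\chi(E\otimes F_{i-1})-N=-\nu(E,F_\bullet).$$
Thus $\det d(tv)=t^{\nu(E,F_\bullet)}\big(P(v)+O(t)\big)$. ∎

### 1.3 Deformations supported at a point

Trivialize $\omega$, $E$ and the $G_i$ over a dense open set $C^\circ\subset C$, and let $Z=C^\circ\times(\mathbb C^r)^*\times\mathbb C^r$. For $z=(p,u,w)\in Z$, evaluation at $p$ followed by contraction with $u$, respectively $w$, gives maps
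$$\phi_z:A\to\bigoplus_i (G_i)_p=\mathbb C^s,\qquad \psi_z:B\to(\mathbb C^s)^*.$$
By Serre duality, the functional $\Phi\mapsto u(\Phi(p)w)$ on $H^0(\omega\otimes\operatorname{End}E)$ is a class $v_z\in H^1(\operatorname{End}E)$. The corresponding form is
$$\mu_z(a,b)=\langle\phi_z(a),\psi_z(b)\rangle. \tag{1.3.1}$$
No nonzero $\Phi$ is annihilated by all the $v_z$, so the $v_z$ span $H^1(\operatorname{End}E)$.

## 2. Bilinear Forms on Spaces of Sections

### 2.1 Irreducible families of forms of bounded rank

In this subsection $A$ and $B$ are arbitrary finite dimensional vector spaces, and $Z$ is any irreducible variety. We are given linear maps $\phi_z:A\to\mathbb C^s$ and $\psi_z:B\to(\mathbb C^s)^*$ depending regularly on $z\in Z$, together with a bilinear form $\partial$ on $A\times B$. Define $\mu_z$ by (1.3.1), and let $\mathcal V$ be the span of the $\mu_z$. Replacing $Z$ by a dense open subset does not change $\mathcal V$.

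A pair of subspaces $A'\subseteq A$, $B'\subseteq B$ is *null* if $\partial$ and all the $\mu_z$ vanish on $A'\times B'$. We consider the condition
$$\dim A'+\dim B'\le\dim B\quad\text{for every null pair }(A',B'). \tag{$*$}$$
Let $\mathcal M_m=\partial\otimes I_m+\mathcal V\otimes\operatorname{Mat}_m$. This is an affine space of bilinear forms on $A^m\times B^m$.

**Proposition 2.1.1.** *Assume $(*)$, and let $K\subseteq A^m$ be the left kernel of a general element of $\mathcal M_m$. Then $\dim K\le\binom s2$. If $\dim A=\dim B$, then $\dim K<m(s)$.*

*Proof.* Let $M\in\mathcal M_m$ be general, with left kernel $K$ and right kernel $K'$. For general $z$, let $U_0(z)\subseteq\mathbb C^s$ be the span of the vectors $\phi_z(a)$, where $a$ runs over the components of elements of $K$. Define $U_0'(z)\subseteq(\mathbb C^s)^*$ in the same way from $K'$. Call their dimensions $u_0$ and $u_0'$.

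Since $M$ has maximal rank in $\mathcal M_m$, every element of $\mathcal V\otimes\operatorname{Mat}_m$ vanishes on $K\times K'$. Hence $U_0(z)$ and $U_0'(z)$ annihilate each other, and
$$u_0+u_0'\le s.$$

Suppose first that $u_0'=0$, and let $B'$ be the span of the components of elements of $K'$. All the $\psi_z$ vanish on $B'$. For $c\in K'$ we then have $(\partial\otimes I_m)(\,\cdot\,,c)=M(\,\cdot\,,c)=0$, so $(A,B')$ is null. By $(*)$,
$$\dim K=\dim K'-m(\dim B-\dim A)\le m(\dim B'+\dim A-\dim B)\le0.$$
This settles the case $s=0$, and allows us to assume $u_0<s$.

We now prove that
$$\dim K\le\binom{u_0+1}{2}, \tag{2.1.2}$$
assuming by induction that the first assertion of the proposition holds for smaller values of $s$.

For $y=(z,\lambda)\in Y=Z\times(\mathbb C^m)^*$, let $\phi_y=\phi_z\otimes\lambda:A^m\to\mathbb C^s$. Given $y_1,\dots,y_j\in Y$, set
$$K_j=K\cap\ker\phi_{y_1}\cap\dots\cap\ker\phi_{y_j},$$
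and define $U_j(z)$ from $K_j$ as $U_0(z)$ was defined from $K$. On a dense open subset of $\mathcal M_m\times Y^j\times Z$, these spaces have constant dimensions $\kappa_j$ and $u_j$ and vary regularly. We have
$$u_{j+1}\le u_j,\qquad \kappa_j-\kappa_{j+1}\le u_j.$$
Let $j$ be the first index with $u_j=u_{j+1}$. Then $U_j(z)=U_{j+1}(z)$ for general values of the parameters.

We claim that $U_j(z)$ does not depend on $M$. Write $y_{j+1}=(z',\lambda)$. For any $\lambda'\in(\mathbb C^m)^*$, the form
$$X(a,b)=\big\langle(\phi_{z'}\otimes\lambda)a,\ (\psi_{z'}\otimes\lambda')b\big\rangle$$
lies in $\mathcal V\otimes\operatorname{Mat}_m$. Replacing $M$ by $M+\epsilon X$ does not change $K_{j+1}$. For small $\epsilon$ the parameters remain general, so $U_j(z)$ does not change either. As $\lambda'$ varies and $y_{j+1}$ runs over a dense open subset of $Y$, the forms $X$ span $\mathcal V\otimes\operatorname{Mat}_m$. Thus the derivative of $U_j(z)$ with respect to $M$ vanishes, which proves the claim.

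Fix general $y_1,\dots,y_j$. Shrink $Z$ so that the spaces $U_j(z)$ form a trivial subbundle of rank $u_j$, and set
$$A'=\{a\in A:\phi_z(a)\in U_j(z)\text{ for all }z\in Z\}.$$
This subspace is independent of $M$, and $K_j\subseteq(A')^m$ for general $M$. On $A'\times B$, the forms $\mu_z$ factor through $U_j(z)\times U_j(z)^*$, and $(*)$ still holds. Moreover, a general $M$ restricts to a general element of the corresponding affine space. Since $u_j<s$, induction gives $\kappa_j\le\binom{u_j}2$. As $u_0>u_1>\dots>u_j$, we obtain
$$\dim K\le u_0+\dots+u_{j-1}+\binom{u_j}{2}\le\binom{u_0+1}{2}.$$
This proves (2.1.2), and with it the first assertion.

If $\dim A=\dim B$, then $(*)$ is symmetric in $A$ and $B$, and $\dim K=\dim K'$. We may therefore assume $u_0\le u_0'$. Then $u_0\le\lfloor s/2\rfloor$, and (2.1.2) gives $\dim K<m(s)$. ∎

We combine this with the following result; see also [DM, Proposition 1.7].

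**Lemma 2.1.3 (Regularity lemma [IQS]).** *If $\mathcal X$ is a linear space of complex matrices, the maximal rank of an element of $\mathcal X\otimes\operatorname{Mat}_m$ is divisible by $m$.* ∎

**Corollary 2.1.4.** *Assume $(*)$ and $\dim A=\dim B$. If $m\ge m(s)$, a general element of $\mathcal M_m$ is nondegenerate.*

*Proof.* Let $\mathcal X=\mathbb C\partial+\mathcal V$. A general element of $\mathcal X\otimes\operatorname{Mat}_m$ lies in $\partial\otimes T+\mathcal V\otimes\operatorname{Mat}_m$ with $T$ invertible. Multiplication by $1\otimes T^{-1}$ carries it into $\mathcal M_m$, so the two spaces have the same maximal rank. Thus $m$ divides $\dim K$, and $\dim K<m$ by the proposition. ∎

### 2.2 Conditions imposed on a coboundary map

We return to the notation of Section 1.3. Let $G$ and $G'$ be line bundles, and let $\eta\in H^1(G\otimes G'^*)$. Consider subspaces
$$X\subseteq H^0(E\otimes G'),\qquad Y\subseteq H^0(\omega\otimes E^*\otimes G^*).$$
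The coboundary map of $\eta$ gives the pairing $\delta(a,b)=\langle\eta,\operatorname{tr}(a\otimes b)\rangle$ on $X\times Y$, where the trace is taken over $E$. Here $\phi_z$ and $\psi_z$ are linear functionals.

In the next lemma it matters that the same points are used on both sides.

**Lemma 2.2.1.** *Suppose that $\delta$ has rank at least $e\ge0$. Set $k'=\dim X-e$ and $k=\dim Y-e$. For general $z_1,z_2,\dots\in Z$, the spaces*
$$X\cap\bigcap_{j\le k'}\ker\phi_{z_j}\qquad\text{and}\qquad Y\cap\bigcap_{j\le k}\ker\psi_{z_j}$$
*have dimension $e$, and $\delta$ is nondegenerate on their product.*

*Proof.* We impose one general $z$ at a time, on whichever of the two spaces have dimension greater than $e$. A fixed nonzero section is not annihilated by a general $z$, so these dimensions drop by one. It suffices to check that the rank stays at least $e$.

If the left kernel is nonzero, cutting $X$ does not change the rank. If it is zero, cutting $X$ gives rank $\dim X-1\ge e$. The same holds for $Y$. When both spaces are to be cut, we first cut one with a nonzero kernel, if there is one. This leaves only the case in which $\delta$ is nondegenerate, of rank $n>e$.

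In that case, take dual bases $a_1,\dots,a_n$ and $b_1,\dots,b_n$. The restriction of $\delta$ to $\ker\phi_z\times\ker\psi_z$ is nondegenerate provided that
$$\sum_i\phi_z(a_i)\psi_z(b_i)\ne0.$$
This holds for general $z$ if $\sigma=\sum_i a_i\otimes b_i$ is a nonzero section of $\omega\otimes\operatorname{End}E\otimes G'\otimes G^*$. It is nonzero because $\langle\eta,\operatorname{tr}\sigma\rangle=\sum_i\delta(a_i,b_i)=n$. ∎

### 2.3 Skew forms

The following lemma adapts to vector bundles the argument with general points in [CM, §2.1].

**Lemma 2.3.1.** *Let $V$ be a vector bundle, and let $A\subseteq H^0(V)$ have dimension $2n$. Suppose that $\dim(A\cap H^0(M))\le n$ for every line subbundle $M\subset V$. Then there is a functional $v\in H^0(\wedge^2V)^*$ for which the form $\langle v,a\wedge b\rangle$ is nondegenerate on $A$.*

*Proof.* Assume $n\ge1$. For $z=(p,u,w)$ with $u,w\in V_p^*$, set
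$$A_z=\{a\in A:u(a(p))=w(a(p))=0\}.$$
The space $A$ generates a subsheaf of rank at least two, so $\dim A_z=2n-2$ for general $z$.

Call a subspace $A\cap H^0(M)$ *large* if it has dimension $n$. Distinct large subspaces meet in zero, since a nonzero section determines its line subbundle. We claim that a general $A_z$ contains no large subspace. This is clear if there is at most one.

Otherwise $A=R_1\oplus R_2$, where $R_i=A\cap H^0(M_i)$ is large. For general $z$, the map $(u,w)$ is injective on $(M_1)_p\oplus(M_2)_p$. Hence $A_z=R_1(-p)\oplus R_2(-p)$, and both summands have dimension $n-1$. A large subspace of $A_z$ would differ from $R_2$, and so would project injectively to $R_1(-p)$. This is impossible, and the claim follows.

Thus $A_z$ satisfies the hypothesis with $n-1$ in place of $n$. By induction there are triples $(p_i,u_i,w_i)$, $1\le i\le n$, whose $2n$ functionals form a basis of $A^*$. Take $v=\sum u_i\wedge w_i$. ∎

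## 3. Proof of Theorem 2

### 3.1 Improving a filtration

We apply the terminology of Section 2.1 to the forms attached to $F_\bullet$ in Section 1.

**Lemma 3.1.1.** *Suppose that $F_\bullet$ has $n$ steps, and let $(A',B')$ be a null pair. There is a filtration $F'_\bullet$ with $n+1$ steps such that*
$$\nu(E,F'_\bullet)\ge\nu(E,F_\bullet)+\dim A'+\dim B'-N.$$

*Proof.* Let $\mathbb C^*$ act with weight $i$ on $A_i$ and weight $-i$ on $B_i$. This action preserves each $\mu_z$ and rescales $\partial$. The null pairs of given dimensions therefore form a closed invariant subset of a product of Grassmannians, and this subset contains a fixed point. So we may assume that $A'=\bigoplus A_i'$ and $B'=\bigoplus B_i'$.

Let $G_i'\subseteq G_i$ be the saturation of the image of $A_i'\otimes E^*\to G_i$, and set $G_i''=G_i/G_i'$. At a general point $p$, the fiber of $G_i'$ is spanned by the vectors $u(a(p))$ with $a\in A_i'$ and $u\in E_p^*$. By (1.3.1), every $b\in B_i'$ annihilates $E\otimes G_i'$. Thus
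$$A_i'\subseteq H^0(E\otimes G_i'),\qquad B_i'\subseteq H^1(E\otimes G_i'')^*.$$

For $1\le i\le n$, let $F_i'\subseteq F_i$ be the preimage of $G_i'$, and set $F_0'=0$ and $F'_{n+1}=F$. The quotients $H_i=F_i'/F_{i-1}'$ are extensions
$$0\to G_{i-1}''\to H_i\to G_i'\to0,$$
where any $G'_i$, $G''_i$, $A'_i$ or $B'_i$ with index $0$ or $n+1$ is zero.

The coboundary map $H^0(E\otimes G_i')\to H^1(E\otimes G_{i-1}'')$ is induced by $\partial_{i-1}$. Since the pair is null, it sends $A_i'$ into the annihilator of $B_{i-1}'$. Its kernel therefore has dimension at least $\dim A_i'+\dim B_{i-1}'-h^1(E\otimes G''_{i-1})$. It follows that
$$h^0(E\otimes H_i)\ge\dim A_i'+\dim B_{i-1}'+\chi(E\otimes G_{i-1}'').$$
On the other hand,
$$\chi(E\otimes F'_{i-1})=\chi(E\otimes F_{i-1})-\chi(E\otimes G''_{i-1}).$$
Add these two relations and sum over $1\le i\le n+1$. Since $\sum_i\chi(E\otimes F_{i-1})=\nu(E,F_\bullet)-N$, this gives the lemma. ∎

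**Corollary 3.1.2.** *If $\nu(E,F_\bullet)=\nu(E,F)$, then $(*)$ holds.* ∎

### 3.2 Proof of Theorem 2

The lower bound follows from Proposition 1.2.2. From the definition, $\nu(E^{\oplus m},F_\bullet)=m\,\nu(E,F_\bullet)$ for every filtration.

By Lemma 1.2.1, we may choose $F_\bullet$ with $\nu(E,F_\bullet)=\nu(E,F)$. Replacing $E$ by $E^{\oplus m}$ replaces $A$, $B$ and $\partial$ by $A^m$, $B^m$ and $\partial\otimes I_m$. The tangent space becomes $H^1(\operatorname{End}E)\otimes\operatorname{Mat}_m$. By Section 1.3, the forms $\mu_v+\partial\otimes I_m$ are then exactly the elements of $\mathcal M_m$.

For $m\ge m(s)$, Corollaries 3.1.2 and 2.1.4 show that one of these forms is nondegenerate. By Proposition 1.2.2, the order of $\theta_F$ at $E^{\oplus m}$ is $m\,\nu(E,F)$. ∎

## 4. Proof of Theorem 3

(a) ⇒ (b). This follows from the lower bound in Theorem 2.

(b) ⇒ (c). Set $e_i=-\chi(E\otimes F_i)\ge0$. The subspaces
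$$A'=\ker\partial_i\oplus\bigoplus_{j>i+1}A_j,\qquad B'=\bigoplus_{j\le i}B_j$$
form a null pair, and $\dim A'+\dim B'=N+e_i-\operatorname{rank}\partial_i$. Corollary 3.1.2 gives $\operatorname{rank}\partial_i\ge e_i$.

(c) ⇒ (a). We must show that $P\ne0$. We have $e_0=e_s=0$ and
$$k_i=\dim A_i-e_{i-1}=\dim B_i-e_i.$$
These numbers are nonnegative by (c). Let $k=\max k_i$, choose general $z_1,\dots,z_k\in Z$, and take $v=\sum_jx_jv_{z_j}$. Denote by $\phi_{ij}$ and $\psi_{ij}$ the functionals induced by $z_j$ on $A_i$ and $B_i$. Then $P(v)$ is obtained from
$$\det\Big(\partial+\sum_{i,j}x_{ij}\,\phi_{ij}\otimes\psi_{ij}\Big)=\sum_Tc_T\prod_{(i,j)\in T}x_{ij}$$
by setting $x_{ij}=x_j$. Here $T$ runs over the subsets of $\{1,\dots,s\}\times\{1,\dots,k\}$; the expansion has this form because each variable multiplies a form of rank at most one.

Up to sign, $c_T$ is the determinant of $\partial$ bordered by the functionals indexed by $T$. Hence $c_T\ne0$ exactly when two conditions hold. First, the $\phi_{ij}$ with $(i,j)\in T$ are independent, and so are the $\psi_{ij}$. Second, $\partial$ is nondegenerate on the product of their common kernels.

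Let $T_i=\{j:(i,j)\in T\}$. The form $\partial$ pairs $A_{i+1}$ only with $B_i$, and it vanishes on $A_1$. So $c_T\ne0$ forces
$$|T_1|=\dim A_1,\qquad \dim A_{i+1}-|T_{i+1}|=\dim B_i-|T_i|.$$
By induction on $i$, this gives $|T_i|=k_i$ for all $i$.

Among the sets with this property, the set $T^0$ with $T_i^0=\{1,\dots,k_i\}$ is the only one that minimizes $\sum_{(i,j)\in T}j$. This sum can be read from the monomial $\prod_{(i,j)\in T}x_j$. Therefore the term of $T^0$ cannot cancel when we set $x_{ij}=x_j$.

It remains to see that $c_{T^0}\ne0$. For general $z_j$, the conditions indexed by $T^0$ cut $A_1$ and $B_s$ down to zero. By Lemma 2.2.1, they cut $A_{i+1}$ and $B_i$ down to spaces of dimension $e_i$ on which $\partial_i$ is nondegenerate. Thus $c_{T^0}\neq0$, and $P\ne0$. ∎

## 5. Proof of Theorem 4

Let $(V,q)$ be an orthogonal bundle of rank at least three, with $h=h^0(V)$ even. Denote the maximum in Theorem 4 by $\xi(V)$. Let $o(V)$ be the order of vanishing of the determinantal section $\theta$ on a semiuniversal orthogonal deformation of $V$. The base of this deformation is smooth, with tangent space $H^1(\mathfrak{so}(V))=H^0(\wedge^2V)^*$. We must prove that $o(V)=2\xi(V)$.

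### 5.1 The first order term

**Lemma 5.1.1.** *We have $o(V)\ge2\xi(V)$, with equality if $\xi(V)=h/2$.*

*Proof.* As in Section 1, $\theta$ is the determinant of an $h\times h$ matrix vanishing at the origin. Under the identification $H^1(V)=H^0(V)^*$, its linear part is the skew form $\mu_v(a,b)=\langle v,a\wedge b\rangle$. Thus $o(V)\ge h$. If $\xi(V)=h/2$, equality follows from Lemma 2.3.1.

Suppose instead that a line subbundle $M$ has $n=h^0(M)>h/2$. Each $\mu_v$ vanishes on $H^0(M)\times H^0(M)$, so it has corank at least $2n-h$. Along every line through the origin, $\theta$ then vanishes to order at least $h+(2n-h)=2n$. ∎

### 5.2 Hecke modifications

We recall the orthogonal Hecke construction; compare [BG]. Let $\ell\subset V_p$ be an isotropic line. Let $V^-\subset V$ consist of the sections whose value at $p$ lies in $\ell^\perp$. Let $V^+\supset V$ consist of the sections with at most a simple pole at $p$, with polar part in $\ell$.

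The form $\operatorname{Res}_pq$ is nondegenerate on the plane $V^+/V^-$. One of its two isotropic lines is $V/V^-$, and we write the other as $V^\ell/V^-$. This construction works in families.

For a local description, choose a coordinate $z$ at $p$ and a frame $e,f,e_3,\dots$ in which $q$ has constant coefficients. We may take $e,f$ to be a hyperbolic pair orthogonal to the other vectors, with $e(p)\in\ell$. Then $V^\ell$ has the frame
$$z^{-1}e,\quad zf,\quad e_3,\ \dots$$
Thus $V^\ell$ is orthogonal, and $V$ is the modification of $V^\ell$ along the line spanned by $zf$. If $M\subset V$ is a line subbundle with $M_p\not\subset\ell^\perp$, then $M(-p)$ is a line subbundle of $V^\ell$.

**Lemma 5.2.1.** *Let $V$ be an orthogonal bundle of either parity. If some $a\in H^0(V)$ has $a(p)\notin\ell^\perp$, then $h^0(V^\ell)=h^0(V)-1$.*

*Proof.* We have $h^0(V^-)=h^0(V)-1$. If a section $b$ of $V^\ell$ did not lie in $V^-$, the differential $q(a,b)$ would have a simple pole at $p$ and no other pole. This contradicts the residue theorem. ∎

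**Lemma 5.2.2.** *Let $W$ be an orthogonal bundle of rank at least three with $h^0(W)$ odd. If $\ell,\ell'\subset W_p$ are isotropic lines that are not orthogonal to each other, then $o(W^\ell)\le o(W^{\ell'})+4$.*

*Proof.* Take a semiuniversal deformation of $W^{\ell'}$ over a germ $S$. Extend over $S$ the isotropic line along which $W$ is recovered, and modify along it. This gives a deformation $\mathcal W$ of $W$, with a family of isotropic lines in $\mathcal W_p$ whose modification is the original semiuniversal family. Trivialize $\mathcal W_p$ as a quadratic space so that this family is the constant line $\ell'$.

Since the rank is at least three, $\ell$ and $\ell'$ lie on a smooth conic $Q$ of isotropic lines. Consider the family of modifications $\mathcal W^\lambda$, $\lambda\in Q$, over $S\times Q$. Up to factors pulled back from $S$,
$$\mathcal W/\mathcal W^-\cong\lambda^{-1},\qquad \mathcal W^\lambda/\mathcal W^-\cong\lambda,$$
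where $\lambda$ now denotes the tautological line bundle. The inverse determinant of cohomology is therefore $\lambda^{-2}$, which has degree $4$ on $Q$.

Choose a coordinate $\tau$ on $Q$ with $\ell$ at $0$ and $\ell'$ at $\infty$. The determinantal section of the family has the form
$$\theta_0+\theta_1\tau+\dots+\theta_4\tau^4,\qquad\theta_i\in\mathcal O_S.$$
Near $(0,\ell)$, the family is pulled back from a semiuniversal deformation of $W^\ell$. So this function vanishes there to order at least $o(W^\ell)$, and $\theta_4$ has order at least $o(W^\ell)-4$. But $\theta_4$ is the determinantal section of the semiuniversal family at $\tau=\infty$, and its order is $o(W^{\ell'})$. ∎

### 5.3 Proof of Theorem 4

We use induction on $h$. By Lemma 5.1.1, we may assume that $\xi(V)=n=h^0(M)>h/2$ for a line subbundle $M$, and it suffices to prove $o(V)\le2n$. Since $h$ is even, $n\ge h/2+1\ge2$.

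Choose $p$ general, so that $h^0(M(-2p))=n-2$. Choose an isotropic line in $V_p$ that is not orthogonal to $M_p$, and let $W$ be the corresponding modification. By Lemma 5.2.1, $h^0(W)=h-1$. The line subbundle $M(-p)\subset W$ has a section that does not vanish at $p$. Write $V=W^\ell$.

The isotropic lines in $W_p$ form an irreducible quadric that lies in no hyperplane. So we can choose an isotropic line $\ell'$ that is orthogonal neither to $\ell$ nor to the fiber of $M(-p)$. The bundle $V'=W^{\ell'}$ has $h^0(V')=h-2$, and it contains $M(-2p)$ as a line subbundle.

This subbundle has $n-2\ge h^0(V')/2$ sections. The spaces of sections of distinct line subbundles meet in zero, so $\xi(V')=n-2$. By Lemma 5.2.2 and induction,
$$o(V)\le o(V')+4=2(n-2)+4=2n.\qquad∎$$

## 6. Consequences

### 6.1 Tangent cones and Riemann's formula

The proof of Theorem 2 gives the following extension of Kempf's equation.

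**Corollary 6.1.1.** *Let $m\ge m(s)$, and let $F_\bullet$ attain $\nu(E,F)$. The tangent cone to $\Theta_F$ at $E^{\oplus m}$ is defined, as a subscheme of $H^1(\operatorname{End}E)\otimes\operatorname{Mat}_m$, by*
$$\det(\mu_v+\partial\otimes I_m)=0.$$
*Under the equivalent conditions of Theorem 3, the same holds for $m=1$.* ∎

Although the multiplicity may depend on long filtrations, a single subbundle detects the failure of Riemann's formula.

**Corollary 6.1.2.** *Let $m\ge m(s)$. Then $\operatorname{mult}_{E^{\oplus m}}\Theta_F>h^0(E^{\oplus m}\otimes F)$ if and only if some subbundle $F'\subset F$ satisfies*
$$h^0(E\otimes F')+h^1(E\otimes F/F')>h^0(E\otimes F).$$

*Proof.* Such a subbundle gives $\nu(E,F)>h^0(E\otimes F)$. If there is none, Lemma 3.1.1 shows that the trivial filtration satisfies $(*)$. Corollary 2.1.4 and Proposition 1.2.2 then give Riemann's formula. ∎

For Pfaffian divisors, Theorem 4 describes the singular locus.

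**Corollary 6.1.3.** *In rank at least three, $V$ is a singular point of $\Xi$ if and only if $h^0(V)\ge4$, or $V$ has a line subbundle with two independent sections.* ∎

### 6.2 Other structure groups

**Corollary 6.2.1.** *The order of vanishing of $\theta_F$ at $E^{\oplus m}$ remains $m\,\nu(E,F)$ after restriction to*

*(a) deformations with fixed determinant, if $m\ge2m(s)$;*

*(b) deformations preserving the tensor product of nondegenerate forms on $E$ and on $\mathbb C^m$, each symmetric or skew and the first with values in $\mathcal O_C$, if $m\ge2m(s)$ is even.*

*Proof.* Restriction cannot lower the order, so only the upper bound needs proof.

For (a), write $m=m'+m''$ with $m',m''\ge m(s)$. The directions $v'$ and $v''$ on which the leading terms at $E^{\oplus m'}$ and $E^{\oplus m''}$ are nonzero form dense open sets. Both trace maps to $H^1(\mathcal O_C)$ are surjective, so we can choose $v'$ and $v''$ with opposite traces. Then $v'\oplus v''$ has trace zero, and the leading term is nonzero on it.

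For (b), the bundle is hyperbolic: it equals $W\oplus W^*$ with $W\cong W^*\cong E^{\oplus m/2}$. On the deformations $\mathcal W\oplus\mathcal W^*$, the function $\theta_F$ is a product of two factors, each of order $\frac m2\nu(E,F)$. ∎

### 6.3 Examples

**Remark 6.3.1.** Filtrations of every length are needed, and the bound $\nu(E,F)\le sh$ is sharp. Let $L$ have degree $g-1$, with $h^0(L)=1$ and transition functions $\lambda_{ij}$. Choose $v=(v_{ij})\in H^1(\mathcal O_C)$ whose cup product $H^0(L)\to H^1(L)$ is nonzero. Let $F$ have transition matrices $\lambda_{ij}\exp(v_{ij}J)$, where $J$ is a nilpotent Jordan block of size $s$.

Then $F$ is semistable, and it has a flag with all quotients equal to $L$ and all $\partial_i\ne0$. Hence $h^0(F)=1$ and $\nu(\mathcal O_C,F)=s$. By Lemma 1.2.1, no filtration with fewer than $s$ nonzero quotients attains this value.

**Remark 6.3.2.** The values $m(2)=m(3)=2$ are optimal; examples of the following kind go back to Laszlo [La]. Let $C$ be a smooth plane quartic, and let $F=T_{\mathbb P^2}(-1)|_C$. Then $\det F=\omega$ and $h^0(F)=3$.

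Every quotient line bundle of $F$ is globally generated and nontrivial, so it has degree at least three. Thus every line subbundle $M$ has degree at most one. It follows that $F$ is stable and that $h^0(M)+h^1(F/M)=2h^0(M)\le2$. Hence $\nu(\mathcal O_C,F)=3$.

For the trivial filtration, the forms $\mu_v$ are skew of size three, and therefore degenerate. So $\operatorname{mult}_{\mathcal O_C}\Theta_F>3$, while the multiplicity at $\mathcal O_C^{\oplus m}$ is $3m$ for every $m\ge2$. Adding to $F$ a line bundle with no cohomology gives an example with $s=3$.

**Remark 6.3.3.** Raynaud [Ra] constructed semistable bundles $F$ of slope $g-1$ for which $\theta_F$ vanishes on the whole Jacobian; in genus two they have rank four. For such $F$, the multiplicity is infinite at every line bundle $L$ of degree zero. Theorem 2 nevertheless computes the multiplicity at $L^{\oplus m}$ for all $m\ge m(s)$.
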